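\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\Ga}{\Gamma}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sres}{\operatorname{sres}}
\newcommand{\str}{\operatorname{str}}

\begin{document}

\title{Classification of the Gauge and Miura Transformations between the Manin-Radul and Laberge-Mathieu Super KdV Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all Miura transformations from the Laberge-Mathieu to the Manin-Radul super KdV hierarchy, for Lax operators of every order $n\ge2$. Neither locality nor a gauge form is assumed. Among formal series of iterated integrals of the fields there are exactly $2n$ nonzero transformations if $n\ge3$, and eight if $n=2$. Only two of them can be written by means of products, derivatives, quadratures and solutions of linear differential equations, up to a reflection when $n=2$. These are the gauge transformations of Inami and Kanno and of Shaw and Tu. We also show that the cyclic permutations of the Kupershmidt-Wilson factors exhaust the Miura transformations of the modified hierarchy, up to the adjoint when $n=2$, and that all these transformations are canonical up to a sign.
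\end{abstract}

\section{Introduction}

Inami and Kanno (IK) \cite{IK} related the Laberge-Mathieu (LM) \cite{LM} and Manin-Radul (MR) \cite{MR} super Korteweg-de Vries (sKdV) hierarchies by a gauge transformation. Morosi and Pizzocchero \cite{MP} proved that it respects their bi-Hamiltonian structures \cite{OP}. Shaw and Tu \cite{ST} then found a second gauge transformation, which is generated by an odd operator and is canonical up to a minus sign. From the pair they recovered Liu's Darboux-B\"acklund transformation (DBT) \cite{Liu}, which acts on the Kupershmidt-Wilson (KW) factorization \cite{KW} as Adler's cyclic permutation \cite{A}. They later extended both transformations, together with the second Hamiltonian structure, to Lax operators of any order \cite{TS}, and studied the cyclic permutation for general orders \cite{ST2}. It is also known that Darboux transformations of nondegenerate operators on the superline factor into elementary ones \cite{HSV}.

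These works construct transformations, or describe those of a prescribed form. To our knowledge it has not been decided, even in order two, whether further transformations exist. An ansatz of differential polynomials cannot decide this, because the two known transformations are already nonlocal.

In this paper we settle the question in every order $n$. We allow arbitrary formal series of iterated integrals of the fields, and ask only that two flows be preserved (one flow if $n=2,3$). We show that the nonzero transformations of the MR hierarchy to itself form a finite group. It is cyclic of order $2n$ for $n\ge3$ and dihedral of order eight for $n=2$ (Theorem \ref{t1}). We then show that the transformations of \cite{IK} and \cite{ST} are the only ones from LM to MR that can be built with quadratures, exponentials and linear differential equations, up to a reflection if $n=2$. No such transformation exists in the opposite direction (Theorem \ref{t2}). Finally, we obtain the sign rule of \cite{ST} for the whole group and for every Hamiltonian structure of the usual type (Theorem \ref{t3}).

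We use the symbolic method for nonlocal expressions \cite{MN,MY}, the resonance viewpoint of Zakharov and Schulman \cite{ZS}, the matrix form of super operators \cite{UYI}, and the construction of solitons from residue conditions \cite{Date}. The main observation is that solitons have resonance poles which iterated integrals cannot produce. This forces a Miura transformation to respect products of soliton amplitudes.

The plan is as follows. Sec.~2 defines the hierarchies and the classes of transformations, and recalls the known examples. Sec.~3 describes how a transformation acts on solitons. Sec.~4 determines the B\"acklund transformations and relates them to the KW theorem. Sec.~5 singles out the two gauge transformations and treats the canonical property. Sec.~6 contains concluding remarks.

\section{The MR and LM sKdV hierarchies and their transformations}

Let $D=\pa_\theta+\theta\pa$, so that $D^2=\pa$ and $D^{-1}=D\pa^{-1}$. Superfields take values in a complex Grassmann algebra with infinitely many generators. For $n\ge2$ the MR and LM hierarchies of order $n$ are
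\begin{align}
M&=\pa^n+\sum_{j=0}^{2n-3}V_jD^j, & \pa_kM&=[B_k,M], & B_k&=(M^{k/n})_+,\label{mr}\\
L&=\pa^n+\sum_{j=1}^{2n-2}U_jD^j, & \pa_kL&=[A_k,L], & A_k&=(L^{k/n})_{>0}.\label{lm}
\end{align}
Here $V_j$ and $U_j$ have the parity of $j$, and orders are counted in powers of $D$. For $n=2$,
\begin{equation}
M=\pa^2-\phi D+a,\qquad L=\pa^2-2u\pa-((Du)+\tau)D,
\end{equation}
and $\pa_3$ gives the two sKdV equations.

A \emph{monomial} of degree $d$ is an expression built from $d$ occurrences of the fields by finitely many products and applications of $D$ and $D^{-1}$. A \emph{series} is a formal sum $F=\sum_{d\ge1}F^{(d)}$, where $F^{(d)}$ is a finite complex linear combination of monomials of degree $d$. We evaluate series on formal sums of waves $(\alpha+\theta\beta)e^{\xi x}$ with $\operatorname{Re}\xi>0$. On such a wave $\pa^{-1}=\int_{-\infty}^x$ is division by $\xi$. Two series are equal if their values are. For differential polynomials this is ordinary equality.

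The term $F^{(d)}$ is determined by its multilinear form on $d$ waves, whose coefficients are rational in $\xi_1,\dots,\xi_d$. Put $\xi_I=\sum_{a\in I}\xi_a$. Each $D^{-1}$ acts on a subexpression, so the form has the following property.
\begin{quote}
(N) It is a finite sum of terms whose denominators are products of powers of sums $\xi_I$. Within one term, any two of the sets $I$ are nested or disjoint.
\end{quote}

A \emph{transformation} expresses the fields of one hierarchy as series, of the correct parity, in the fields of the other hierarchy or of the same one. We call it a \emph{Miura transformation} if it intertwines the flows $\pa_2$ and $\pa_3$. The flow $\pa_n$ is trivial, so for $n=2$ only the sKdV equation itself has to be preserved. Any gauge transformation which preserves the Lax equations, and whose new fields are series, is a Miura transformation.

Let $\mathcal K$ be the smallest algebra of series that contains the fields, is closed under $D$, and contains the series solution $y$ of every finite linear system
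\begin{equation}
y_x=(C+P)y+b.\label{ode}
\end{equation}
Here $C$ is a constant nilpotent matrix, and the entries of $P$ and $b$ lie in $\mathcal K$. The solution is unique and is found by iterating $y=(\pa-C)^{-1}(Py+b)$. If $F\in\mathcal K$, then $D^{-1}F\in\mathcal K$, and $e^F-1\in\mathcal K$ for even $F$. Thus $\mathcal K$ allows any finite nesting of quadratures, exponentials and linear equations, but has no operation of division. We call a transformation \emph{division-free} if its components lie in $\mathcal K$.

We now recall the known transformations \cite{IK,Liu,ST,TS}, with a short verification in this setting. The equation $M\psi=0$ has a unique solution $\psi=1+\text{series}$, obtained by iterating $\psi=1-\pa^{-n}\sum V_j(D^j\psi)$. The series $\pa_k\psi-B_k\psi$ is annihilated by $M$, so it vanishes.

The operator $L=\psi^{-1}M\psi$ has the form \eqref{lm}, with $U_{2n-2}=n\psi_x/\psi$. Its evolution is generated by $\psi^{-1}B_k\psi-(\pa_k\psi)/\psi$. This is $(L^{k/n})_+$ with its free term removed, that is, $A_k$. The map $M\mapsto L$ is inverted by the IK transformation
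\begin{equation}
\Ga_1(L)=S_1^{-1}LS_1,\qquad S_1=\psi^{-1}=\exp\Big(-\frac1n\,\pa^{-1}U_{2n-2}\Big).
\end{equation}
So $\Ga_1$ is an invertible Miura transformation.

The DBT at zero eigenvalue is
\begin{equation}
T(M)=GMG^{-1}=\psi DLD^{-1}\psi^{-1},\qquad G=\psi D\psi^{-1}.
\end{equation}
The operator $DLD^{-1}$ is differential, and it agrees with $L$ up to terms of order at most $2n-3$. Hence $T(M)$ has the form \eqref{mr}. Its evolution is generated by
\[
GB_kG^{-1}+(\pa_kG)G^{-1}=\psi DA_kD^{-1}\psi^{-1}+(\pa_k\psi)/\psi .
\]
The right side is differential. The left side differs from $T(M)^{k/n}$ by an operator of negative order. Therefore $T$ preserves every flow. The transformation of Shaw and Tu is
\begin{equation}
\Ga_2(L)=T\Ga_1(L)=S_2^{-1}LS_2,\qquad S_2=D^{-1}S_1 .
\end{equation}
Both $\Ga_1$ and $\Ga_2$ are differential polynomials in the $U_j$ and $D^{-1}U_{2n-2}$, so they are division-free.

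For $n=2$ there is also the formal adjoint,
\begin{equation}
J(M)=M^*,\qquad J(\phi,a)=(-\phi,\;a-(D\phi)).
\end{equation}
It preserves every flow, because only odd $k$ matter and $(M^*)^{1/2}=-(M^{1/2})^*$.

\section{Solitons and linear waves}

Write a superfield $f_0+\theta f_1$ as the column $(f_0,f_1)^t$, and let $e_{ij}$ be the matrix units. Then
\[
\theta=e_{21},\qquad \pa_\theta=e_{12},\qquad D=e_{12}+e_{21}\pa,
\]
and an odd constant $\eta$ acts as $\diag(\eta,-\eta)$. An even operator becomes a $2\times2$ matrix of ordinary pseudo-differential operators, with even diagonal and odd off-diagonal entries. It is differential in $D$ exactly when it is differential as a matrix. An \emph{amplitude} is a constant matrix with even diagonal and odd off-diagonal entries.

A \emph{pair} $(p,q)$ consists of distinct complex numbers with $p^n=q^n$. We put $\xi=p-q$ and $\ka=p/q$. Thus $\ka\ne1$ is an $n$th root of unity, and it is kept fixed when $q$ varies.

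Take generic pairs $(p_a,q_a)$, amplitudes $r_a$ and even formal parameters $\epsilon_a$, for $a=1,\dots,N$. Set
\[
\zeta(z)=zx+z^2t_2+z^3t_3,\qquad E_a=\epsilon_ae^{\zeta(p_a)-\zeta(q_a)} .
\]
Define power series $Y_a$ in the $\epsilon$'s by
\begin{equation}
Y_a=\Big(1+\sum_b\frac{Y_b}{p_a-q_b}\Big)r_aE_a .\label{Y}
\end{equation}
This says that $w(z)=(1+\sum_aY_a/(z-q_a))e^{\zeta(z)}$ satisfies
\[
\operatorname{Res}_{z=q_a}w=\epsilon_aw(p_a)r_a .
\]

Consider all matrix functions satisfying these conditions that are $e^{\zeta}$ times a polynomial in $z$ plus simple poles at the $q_a$. They form a space that is stable under $\pa$, under $\pa_k$, under multiplication by $z^n$, and under left multiplication by matrices independent of $z$. A member with no polynomial part vanishes, order by order in $\epsilon$. So every member is a differential operator applied to $w$. With $W_0=1+\sum_aY_a(\pa-q_a)^{-1}$, it follows that
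\[
W_0\pa^nW_0^{-1}\qquad\text{and}\qquad W_0\pa^kW_0^{-1}+(\pa_kW_0)W_0^{-1}\quad(k=2,3)
\]
are differential operators. The same is true for
\begin{equation}
W=(1-Y_{12}e_{21})W_0,\qquad Y=\sum_aY_a ,
\end{equation}
where $Y_{12}$ is the upper right entry of $Y$. The prefactor makes $W-1$ of negative order in $D$: it cancels the nonnegative part of $Y\pa^{-1}$, which comes from $\pa_\theta\pa^{-1}=D^{-1}-\theta$. Hence
\[
M[r_1,\dots,r_N]=W\pa^nW^{-1}
\]
has the form \eqref{mr} and solves the flows $\pa_2,\pa_3$.

Let $M_I$ be the coefficient of $\prod_{a\in I}\epsilon_a$ in this solution at $t_2=t_3=0$. We iterate \eqref{Y} and use $M-\pa^n=[W,\pa^n]W^{-1}$. This gives
\begin{equation}
M_I=\sum_{(a_1,\dots,a_m)}
\frac{\big[e^{\xi_Ix}\big(R(\pa-q_{a_m})^{-1}-R_{12}e_{21}\big),\pa^n\big]}
{(p_{a_2}-q_{a_1})\cdots(p_{a_m}-q_{a_{m-1}})}+\cdots,
\qquad R=r_{a_1}\cdots r_{a_m}.\label{MI}
\end{equation}
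The sum runs over the orderings of $I$. The dots stand for products of terms that belong to disjoint proper subsets of $I$. A denominator $p_b-q_a$ occurs in such a product only if $a$ and $b$ lie in the same subset.

For a single index, \eqref{MI} is the linear wave
\begin{equation}
\lambda_{pq}(r)=e^{\xi x}\big(r(\pa-q)^{-1}-r_{12}e_{21}\big)\big(\pa^n-(\pa+\xi)^n\big).
\end{equation}
There are $n-1$ pairs with a given $\xi\neq0$. If $(p',q')$ is one of them, then $\lambda_{pq}(r)$ annihilates $e^{q'x}$ for $q'\ne q$, while
\begin{equation}
e^{-px}\lambda_{pq}(r)\,e^{qx}=n(q^{n-1}-p^{n-1})\,r .\label{eval}
\end{equation}
The factor on the right is nonzero. A perturbation $\delta M$ of $\pa^n$ proportional to $e^{\xi x}$ has $2n-2$ even and $2n-2$ odd components. By counting dimensions, it is a unique sum of $n-1$ modes $\lambda_{pq}(r)$, and \eqref{eval} extracts their amplitudes.

The linearized flow $\pa_k$ multiplies a mode by
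\begin{equation}
p^k-q^k=c_k(\ka)\xi^k,\qquad c_k(\ka)=\frac{\ka^k-1}{(\ka-1)^k}.
\end{equation}
The function $c_2(\ka)=(\ka+1)/(\ka-1)$ is injective and vanishes only at $\ka=-1$, and $c_3(-1)=1/4$. Looking at mixed terms, we obtain the following non-resonance property.
\begin{quote}
(R) For each $\ka$ there is $k\in\{2,3\}$ such that $\sum_{a=1}^d\gamma_a\xi_a^k-c_k(\ka)(\xi_1+\dots+\xi_d)^k$ is a nonzero polynomial for all $d\ge2$ and all constants $\gamma_a$.
\end{quote}

Now let $\Phi$ be a Miura transformation of the MR hierarchy to itself. Its linear part commutes with the linearized flows. Since $c_2$ is injective, it preserves each mode:
\[
\Phi^{(1)}\lambda_{pq}(r)=\lambda_{pq}(f_{pq}(r)).
\]
The map $f_{pq}$ acts on $(r_{11},r_{22})$ by a complex matrix $F^0_{pq}$, and on $(r_{12},r_{21})$ by a complex matrix $F^1_{pq}$. By \eqref{eval}, for fixed $\ka$ their entries are Laurent polynomials in $q$.

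\begin{lemma}\label{l1}
Modulo the squares $\epsilon_a^2$,
\begin{equation}
\Phi\big(M[r_1,\dots,r_N]\big)=M\big[f_{p_1q_1}(r_1),\dots,f_{p_Nq_N}(r_N)\big].\label{act}
\end{equation}
Moreover, $\Phi$ is determined by the matrices $F^0_{pq}$, and
\begin{equation}
F^1_{pq}\Sigma=\Sigma F^0_{pq},\qquad \Sigma=\begin{pmatrix}-1&1\\ p&-q\end{pmatrix}.\label{susy}
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{act} solve $\pa_2$ and $\pa_3$, and they agree to first order. Let $I$ be a minimal set for which their coefficients differ. The difference solves the linearized flows, has wave number $\xi_I$, and has the frequencies $\sum_{a\in I}c_k(\ka_a)\xi_a^k$. By (R), each of its modes vanishes for generic $\xi_a$. This proves \eqref{act}, as an identity between rational functions of the $q_a$.

Suppose two Miura transformations have the same $f$ and first differ in degree $d$. The coefficient of $\epsilon_1\cdots\epsilon_d$ in \eqref{act} shows that the multilinear form of their difference vanishes on any $d$ generic modes. Modes span all waves, so this is impossible. Thus $f$ determines $\Phi$.

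For an odd constant $\eta$, the even derivation
\[
Q=\eta(\pa_\theta-\theta\pa)=\begin{pmatrix}0&\eta\\ \eta\pa&0\end{pmatrix}
\]
commutes with $D$. So $\Phi^{(1)}$ commutes with $\delta M\mapsto[Q,\delta M]$. By \eqref{eval}, this operation sends the amplitude $\diag(\rho_1,\rho_2)$ to the off-diagonal amplitude
\[
(r_{12},r_{21})=\eta\,(\rho_2-\rho_1,\;p\rho_1-q\rho_2).
\]
This gives \eqref{susy}. Since $\det\Sigma=q-p\neq0$, the matrix $F^0$ determines $F^1$.
\end{proof}

The linear part of $T$ is $\delta M\mapsto D\,\delta M\,D^{-1}+[\delta G\,D^{-1},\pa^n]$. The commutator does not contribute to \eqref{eval}, because $p^n=q^n$. So $T$ acts on amplitudes by $r\mapsto D_prD_q^{-1}$, where $D_z=e_{12}+ze_{21}$.

For $n=2$, the fields $\phi=\theta v(x)$ and $a=a(x)$ give $M=\diag(\pa^2+a,\pa^2+a-v)$, and $J$ interchanges the two entries. The matrices $F^0$ of $T$ and $J$ are therefore
\begin{equation}
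T:\ (\rho_1,\rho_2)\mapsto(\rho_2,\ka\rho_1),\qquad J:\ (\rho_1,\rho_2)\mapsto(\rho_2,\rho_1).\label{TJ}
\end{equation}

\section{B\"acklund transformations and the Kupershmidt-Wilson theorem}

We now determine all possible $F^0$ by comparing poles in \eqref{act}. Assume $\Phi\ne0$. By Lemma \ref{l1}, neither $F^0$ nor $F^1$ vanishes identically. The letters $\rho,\sigma$ denote complex diagonal matrices, and $\ell^i$ is the $i$th row of $F^0$, regarded as a linear form on such matrices.

\subsection*{The case $n\ge3$}

Let $p,q,s$ be distinct, with the same $n$th power. Take $N=2$ and let $(p_1,q_1,p_2,q_2)$ tend to $(p,q,q,s)$. By \eqref{MI}, the coefficient $M_{12}$ has a simple pole on $p_2=q_1$, and
\[
(p_2-q_1)M_{12}\longrightarrow\lambda_{ps}(r_1r_2).
\]
The coefficient of $\epsilon_1\epsilon_2$ on the left of \eqref{act} is $\Phi^{(1)}M_{12}+\Phi^{(2)}(M_1,M_2)$. The second term is regular, because by (N) its only possible denominators are $\xi_1$, $\xi_2$ and $\xi_1+\xi_2$, and these tend to $p-q$, $q-s$ and $p-s$. Comparing residues, we get
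\begin{equation}
f_{ps}(r_1r_2)=f_{pq}(r_1)f_{qs}(r_2).\label{mult}
\end{equation}
From now on $p,q,s$ range over the multiples of an indeterminate $z$ by $n$th roots of unity. Then \eqref{mult} is an identity over the domain $\mathbb C[z^{\pm1}]$.

For diagonal amplitudes it reads
\[
\ell^i_{ps}(\rho\sigma)=\ell^i_{pq}(\rho)\,\ell^i_{qs}(\sigma).
\]
The left side is a diagonal bilinear form, and the right side has rank at most one. So if $\ell^i_{ps}\ne0$, all three linear forms are nonzero multiples of the same coordinate. Repeated passage from $(p,s)$ to $(p,q)$ and $(q,s)$ reaches every pair. Therefore the $i$th row either vanishes for all pairs, or
\[
\ell^i_{pq}(\rho)=c^i_{pq}\,\rho_{\pi(i)},\qquad c^i_{ps}=c^i_{pq}c^i_{qs}\ne0,
\]
with $\pi(i)$ independent of the pair.

In the latter case $c^i_{ps}=c^i_{pq}c^i_{qp}c^i_{ps}$, so $c^i_{pq}c^i_{qp}=1$. Hence $c^i_{\ka z,z}$ is a monomial $\gamma(\ka)z^{e(\ka)}$. If we put $c^i_{pp}=1$, the product rule holds for all triples. It shows that $e$ is a homomorphism from a finite group to $\mathbb Z$, so $e=0$. It then shows that $\gamma$ is a character. Thus $c^i_{pq}=\ka^{m_i}$ for an integer $m_i$.

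Next let $r$ have a single nonzero entry, in an off-diagonal position $(k,l)$. Suppose that the $(i,j)$ entry of $f_{ps}(r)$ is nonzero. Such a choice exists, since $F^1\neq0$. Apply \eqref{mult} to $\rho r=\rho_kr$ and to $r\rho=\rho_lr$. We find that rows $i$ and $j$ of $F^0$ are nonzero, with $\pi(i)=k$ and $\pi(j)=l$. Consequently $\pi$ is a permutation, and $F^0$ and $F^1$ are both diagonal or both antidiagonal.

In the diagonal case, the first row of \eqref{susy} gives $c^1=c^2$. In the antidiagonal case, the second row gives $pc^1=qc^2$. Hence $F^0$ is one of the maps
\begin{equation}
(\rho_1,\rho_2)\mapsto\ka^m(\rho_1,\rho_2),\qquad(\rho_1,\rho_2)\mapsto\ka^m(\rho_2,\ka\rho_1),\qquad 0\le m<n .\label{list}
\end{equation}
By \eqref{TJ}, these belong to $T^{2m}$ and $T^{2m+1}$.

\subsection*{The case $n=2$}

Here $q=-p$, and we write $f_p$ for $f_{p,-p}$. The poles of $M_{12}$ now lie on $\xi_1+\xi_2=0$, where a quadrature can also produce poles. We therefore take $N=3$ and work near $(p_1,p_2,p_3)=(p,-p,p)$ with $p\neq0$. The only denominators that vanish there are
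\[
\alpha=p_1+p_2,\qquad\beta=p_2+p_3 .
\]
In the coefficient of $\epsilon_1\epsilon_2\epsilon_3$ in \eqref{act}, take the residue at $\alpha=0$ and then at $\beta=0$. This kills every term that is regular in one of the two variables.

By (N), no term of $\Phi^{(3)}(M_1,M_2,M_3)$ contains both denominators, since $\{1,2\}$ and $\{2,3\}$ are neither nested nor disjoint. The same holds for $\Phi^{(2)}(M_{ab},M_c)$ and for the omitted products in \eqref{MI}. Only the orderings $(1,2,3)$ and $(3,2,1)$ in $M_{123}$ survive, and their double residue is $\lambda_{p,-p}(r_1r_2r_3+r_3r_2r_1)$. Putting $r_1=r_3=\rho$ and $r_2=r$, we obtain
\begin{equation}
f_p(\rho r\rho)=f_p(\rho)f_{-p}(r)f_p(\rho).\label{triple}
\end{equation}

For $r=\sigma$ this reads $\ell^i_p(\rho^2\sigma)=\ell^i_p(\rho)^2\ell^i_{-p}(\sigma)$. The left side has no term in $\rho_1\rho_2$. So a nonzero row has the form $c(p)\rho_k$, with $c(p)c(-p)=1$. A Laurent polynomial with this property equals $\pm1$.

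For off-diagonal $r$ we have $\rho r\rho=\rho_1\rho_2r$, and \eqref{triple} becomes
\[
\rho_1\rho_2F^1_p=\ell^1(\rho)\ell^2(\rho)F^1_{-p}.
\]
Since $F^1\ne0$, the product $\ell^1\ell^2$ is a nonzero multiple of $\rho_1\rho_2$. Hence $F^0$ is one of the eight signed permutation matrices. The two maps \eqref{TJ}, with $\ka=-1$, generate all eight.

\medskip
By Lemma \ref{l1}, $F^0$ determines $\Phi$. Since $\Ga_1$ is invertible, we have proved the following.

\begin{theorem}\label{t1}
The nonzero Miura transformations of the MR hierarchy of order $n$ to itself form a group $\mathcal G_n$. For $n\ge3$ it is cyclic of order $2n$ and is generated by $T$. For $n=2$ it is dihedral of order eight and is generated by $T$ and $J$. The nonzero Miura transformations from the LM to the MR hierarchy are exactly the $\Phi\Ga_1$ with $\Phi\in\mathcal G_n$. All of them preserve every flow.
\end{theorem}

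Let us express this in terms of the KW factorization. Every monic operator $D^m+\cdots$ with series as lower coefficients, and homogeneous parity, annihilates a unique $\psi=1+\text{series}$. It is therefore divisible on the right by $D-(D\psi)/\psi$. By induction,
\begin{equation}
M=(D-\Psi_1)(D-\Psi_2)\cdots(D-\Psi_{2n})\label{kw}
\end{equation}
for unique odd series $\Psi_i$. The flows induced on the $\Psi_i$ form the modified hierarchy. The last factor is $G$, so $T$ moves it to the front. This is the cyclic permutation of \cite{A,ST,ST2}.

Any series in the $\Psi_i$ is a series in the $V_j$. Theorem \ref{t1} thus gives a converse to that construction. \emph{The $2n$ cyclic reorderings of \eqref{kw}, together with their adjoints if $n=2$, are the only nonzero Miura transformations from the modified hierarchy to the MR hierarchy.}

\section{Gauge transformations and their canonical property}

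It remains to decide which of the transformations $\Phi\Ga_1$ are division-free. For this we locate the poles of a single soliton.

Choose a pair with $\ka$ a primitive $n$th root of unity and $\operatorname{Re}\xi>0$. Take the amplitude $r=\xi\diag(\rho_1,\rho_2)$, where the $2n$ nonzero numbers $\ka^j\rho_i$ have distinct arguments. Regard $E=\epsilon e^{\xi x}$ as a complex variable, so that $\pa=\xi E\,d/dE$. Then \eqref{Y} gives
\[
Y=\diag\Big(\frac{\xi\rho_1E}{1-\rho_1E},\ \frac{\xi\rho_2E}{1-\rho_2E}\Big).
\]
The operator $M[r]$ is diagonal, and its coefficients are differential polynomials in $Y$. The coefficient of $\pa^{n-2}$ is $-nY_x$. So the finite poles of $M[r]$ are exactly $E=1/\rho_1$ and $E=1/\rho_2$.

Setting $z=0$ in $Mw=z^nw$, we find
\begin{equation}
\psi=1-\frac{Y_{11}}q=\frac{1-\ka\rho_1E}{1-\rho_1E}.\label{psi}
\end{equation}
The LM solution $L=\psi^{-1}M[r]\psi$ is therefore rational in $E$, with finite poles only at
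\[
\frac1{\rho_1},\qquad\frac1{\ka\rho_1},\qquad\frac1{\rho_2}.
\]
Let $\Omega$ be the $E$-plane cut radially from these three points to infinity.

We claim that the value on $L$ of every element of $\mathcal K$ is a power series in $E$ that extends holomorphically to $\Omega$. The fields have this property, and sums, products and $D$ preserve it. In components, the system \eqref{ode} becomes
\[
\xi E\,\frac{dy}{dE}=(C+P(E))\,y+b(E),
\]
with coefficients holomorphic in $\Omega$. At $E=0$ it has a singularity of the first kind, so its formal power series solution converges \cite[Ch.~4]{CL}. It has no other singularity in the star-shaped domain $\Omega$, so the solution extends to all of $\Omega$. This proves the claim.

Formula \eqref{act} also holds for this soliton to all orders in $\epsilon$. Indeed, both sides are regular when all $N$ pairs and amplitudes are set equal. They then depend only on $\epsilon=\sum\epsilon_a$, and $\epsilon^N=N!\,\epsilon_1\cdots\epsilon_N\ne0$. Since $N$ is arbitrary, the formula holds in every order.

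By \eqref{list}, both $T^{2m}\Ga_1(L)$ and $T^{2m+1}\Ga_1(L)$ have a pole at $E=1/(\ka^m\rho_2)$. This point lies in $\Omega$ unless $\ka^m=1$. For $n=2$, applying $J$ does not change the set of poles. So only $m=0$ can give a division-free transformation, and we saw in Sec.~2 that it does.

The same argument applies in the opposite direction, with cuts from $1/\rho_1$ and $1/\rho_2$ only. A nonzero Miura transformation from MR to LM is $\Ga_1^{-1}\Phi$ with $\Phi\in\mathcal G_n$. Let $\xi\diag(\rho'_1,\rho'_2)$ be the amplitude of $\Phi(M[r])$. By \eqref{psi}, the field $U_{2n-2}=n\psi_x/\psi$ of the image has poles at both $1/\rho'_1$ and $1/(\ka\rho'_1)$. At most one of these lies on a cut. We summarize these conclusions.

\begin{theorem}\label{t2}
For $n\ge3$, the only nonzero division-free Miura transformations from the LM to the MR hierarchy are $\Ga_1$ and $\Ga_2$. For $n=2$ they are $\Ga_1$, $\Ga_2$, $J\Ga_1$ and $J\Ga_2$, that is,
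\begin{align}
\phi&=\pm(Du)+\tau, & a&=\pm u_x-u^2-((Du)\pm\tau)(D^{-1}u),\label{f1}\\
\phi&=\pm(Du)-\tau, & a&=-u^2-(D\tau)-((Du)\mp\tau)(D^{-1}u).\label{f2}
\end{align}
For every $n$, the only division-free Miura transformation from the MR to the LM hierarchy is zero.
\end{theorem}

The upper signs give the formulas of \cite{IK} and \cite{ST}. The lower signs give their compositions with the reflection $u\mapsto-u$.

We turn to the canonical property. Write the MR flows as $\pa_kV=K_k(V)$, and put $H_l=\str M^{l/n}$. A prime denotes the Fr\'echet derivative and $\dagger$ the formal adjoint. Let $\Theta=\sum_{d\ge0}\Theta^{(d)}$ be a matrix operator in which $\Theta^{(d)}$ is a finite sum of compositions of $D^{\pm1}$ and multiplications by monomials, of total degree $d$. We assume two conditions:
\begin{itemize}
\item[(i)] $\pa_k\Theta=K_k'\Theta+\Theta K_k'^{\dagger}$ for $k=2,3$;
\item[(ii)] $K_k=c\,\Theta\,\delta H_l/\delta V$ for some $k$ coprime to $n$, some $l>n$ and some constant $c$.
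\end{itemize}
Condition (i) says that the two flows preserve $\Theta$, as Hamiltonian flows preserve their Poisson structure. The conditions cover both structures of \cite{OP} for $n=2$, and the second structure of \cite{TS} for all $n$. Let $\Theta^{LM}$ be the structure that $\Ga_1$ carries to $\Theta$. In these examples it is the known LM structure \cite{MP,TS}.

\begin{theorem}\label{t3}
Let $\chi$ be the character of $\mathcal G_n$ with $\chi(T)=-1$ and, if $n=2$, $\chi(J)=-1$. Under (i) and (ii), every nonzero Miura transformation $\Ga=\Phi\Ga_1$ satisfies
\begin{equation}
\Ga'\,\Theta^{LM}\,\Ga'^{\dagger}=\chi(\Phi)\,\Theta\circ\Ga .
\end{equation}
\end{theorem}

\begin{proof}
It suffices to show that $\Delta=\Phi'\Theta\Phi'^\dagger+\Theta\circ\Phi$ vanishes for $\Phi=T$ and $\Phi=J$. Since $\Phi$ intertwines the flows, (i) gives
\[
\pa_k\Delta=K_k'(\Phi)\Delta+\Delta K_k'(\Phi)^\dagger,\qquad k=2,3 .
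\]
Suppose the lowest nonzero term of $\Delta$ has degree $d\ge1$. Evaluate it on $d$ modes and on a wave that is a common eigenvector of the adjoint linearized flows. The last equation says that each mode of the result is annihilated by a polynomial of the form (R) in $d+1$ variables. So the term vanishes, a contradiction. It remains to show that $\Delta^{(0)}=0$.

Give $\pa$ weight $1$ and $V_j$ weight $n-j/2$. The density $\sres M^{l/n}$ has weight $l+1/2>n$, so its linear part is a total derivative. Hence $\delta H_l/\delta V=hV+\cdots$ for a constant coefficient operator $h$, and (ii) gives
\[
K_k^{(1)}=c\,\Theta^{(0)}h .
\]
The operator $K_k^{(1)}$ is invertible on waves, since its eigenvalues $c_k(\ka)\xi^k$ are nonzero when $k$ is coprime to $n$. So $h$ is invertible and $\Theta^{(0)}=c^{-1}K_k^{(1)}h^{-1}$. As $\Phi^{(1)}$ commutes with $K_k^{(1)}$, we only need
\begin{equation}
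\Phi^{(1)\dagger}h\,\Phi^{(1)}=-h .\label{hess}
\end{equation}

For the linear map $J$ this follows from $\str X^*=\str X$ and $(M^*)^{l/2}=-(M^{l/2})^*$. Here $l$ is odd, since otherwise $H_l=0$.

For $T$ we use the supertrace observation of \cite{ST}. If $X=\sum X_jD^j$ is even, then $\sres(DXD^{-1})=-\sres X+(DX_0)$, and conjugation by $\psi$ does not change $\sres$. Taking $X=L^{l/n}$ gives $H_l\circ\Ga_2=-H_l\circ\Ga_1$. This is an identity of local functionals in the variables $U_1,\dots,U_{2n-3}$ and $D^{-1}U_{2n-2}$. Its quadratic part is \eqref{hess}, because $T^{(1)}=\Ga_2^{(1)}(\Ga_1^{(1)})^{-1}$.
\end{proof}

For $n=2$, the two maps \eqref{f1} are thus canonical, and the two maps \eqref{f2} reverse the sign of both Hamiltonian structures. The relation for $\Ga_2$ was computed in \cite{ST}, and was stated for the second structure of any order in \cite{TS}.

\section{Concluding remarks}

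We have shown that the gauge transformations of Inami and Kanno and of Shaw and Tu form a complete list in every order, up to the reflection $u\mapsto-u$ in order two. No finite nesting of quadratures, exponentials or linear equations produces another one. If arbitrary series of iterated integrals are allowed, one obtains only the iterates of the DBT and, in order two, their adjoints. All these transformations preserve the whole hierarchy and are canonical up to a sign, although only the flows $\pa_2$ and $\pa_3$ were assumed to be preserved.

Our transformations have complex coefficients, contain no explicit $x$, $\theta$ or $t_k$, and send the vacuum to the vacuum. For $n=2$ the last condition excludes only constant maps. A constant term can only be $a=c$, and $M-c$ then obeys the MR equation with the extra term $\tfrac32c\,\pa_1$. If $c\neq0$, the lowest nonconstant term of the transformation would require
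\[
\sum_a\xi_a^3=\Big(\sum_a\xi_a\Big)^3+6c\sum_a\xi_a
\]
identically, which is impossible.

Transformations with odd constant parameters are not covered. Neither are Darboux transformations at a nonzero eigenvalue, which involve the operators $(\pa-c)^{-1}$. They form continuous families, and their classification is a separate problem.

\end{document}
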